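\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\HH}{\mathbb{H}}
\newcommand{\Exp}{\mathbb{E}}\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathrm{d}}\newcommand{\E}{\mathrm{e}}\newcommand{\ii}{\mathrm{i}}
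\newcommand{\abs}[1]{\lvert#1\rvert}\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\transp}{^{\mathsf{T}}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Beyond Square-Root Staffing]{Beyond Square-Root Staffing: Ergodic Control of Multiclass Multi-Pool Networks with Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider critically loaded Markovian multiclass multi-pool networks of size $n$ on an arbitrary bipartite graph, and ask how many spare servers are needed to keep the long run average queue bounded under optimal scheduling. We show that the square-root law is not universal, and we determine the correct exponent for every network. Up to a logarithmic factor the answer is $n^{\alpha}$, with $\alpha\in\{0,\frac13,\frac25,\frac37,\dotsc\}\cup\{\frac12\}$. Each of these values occurs. The exponent is read off from the zeros of rational functions attached to the cycles of the graph, and it depends on whether preemption is allowed. For fully flexible servers of unequal speeds, job classes of unequal mean sizes, and no abandonment, the exact order is $\log n$ with preemption and $n^{1/3}(\log n)^{2/3}$ without it, against $\sqrt{n\log n}$ for identical servers. The lower bounds hold for all non-anticipative policies. The upper bounds are attained by a linear state feedback, combined with a recovery rule that is rarely used.
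\end{abstract}

\subjclass[2020]{60K25, 90B22, 90B36, 93E20}
\keywords{multiclass multi-pool queues, Halfin--Whitt regime, safety staffing, ergodic control, non-tree networks, null controllability}
\maketitle

\section{Introduction}

A service system with load of order $n$ is expected to need on the order of $\sqrt n$ servers beyond its load. This is the square-root staffing law, made precise for a single pool by Halfin and Whitt \cite{HW}. The control theory of networks with several customer classes and server pools is built on the same scale. Arapostathis and Pang \cite{AP16} solved the ergodic control problem for the limiting diffusion when the graph of classes and pools is a tree, and they later proved asymptotic optimality \cite{AP19}. At the end of \cite{AP16} they ask what happens for networks that are not trees.

We show that off trees the scale itself can change, and we find it for every network. Suppose that each pool has $K$ servers beyond the critical level, and let $\varrho_n(K)$ be the least achievable long run average queue length. We attach to the network an index $d\in\{1,2,\dotsc,\infty\}$, and set $\alpha=\frac{d-1}{2d-1}$. Theorem~\ref{T1} states that
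\begin{align*}
K+\varrho_n(K)&\ge c\,n^{\alpha}&&\text{for all }K,\\
\varrho_n(K)&\le\exp\bigl(-c\,(K/n^{\alpha})^{1/(1-\alpha)}\bigr)&&\text{if }K\ge C\,n^{\alpha}(\log n)^{1-\alpha}.
\end{align*}
Theorem~\ref{T2} shows that, in the principal cases, both the logarithm and the order of the exponent in the second line are exact. We assume neither resource pooling nor uniqueness of the fluid allocation, and the abandonment rates may be zero. Trees have $d=\infty$ and $\alpha=\frac12$.

A standard model already has finite index. Let the servers of pool $j$ work at speed $w_j$, and let class $i$ jobs have mean size $\eta_i$, so that $\mu_{ij}=w_j/\eta_i$. Suppose that every server can serve every class, that the sizes are not all equal, and that there is no abandonment. Corollary~\ref{C2} then gives the following orders.
\begin{center}
\begin{tabular}{lcc}
\hline
 & least $K$ with $\varrho_n(K)\le1$ & $-\log\varrho_n(K)$ for larger $K$\\
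\hline
equal speeds & $\sqrt{n\log n}$ & $K^2/n$\\
unequal speeds, nonpreemptive & $n^{1/3}(\log n)^{2/3}$ & $K^{3/2}/\sqrt n$\\
unequal speeds, preemptive & $\log n$ & $K$\\
\hline
\end{tabular}
\end{center}

Here is the reason, informally. Exchanging a long job on a fast server with a short job on a slow server does not change the rate at which work is done, but it does change the rate at which jobs leave. The scheduler can therefore hold the \emph{number} of jobs just below the number of servers, while fluctuations of the \emph{work} are stored in the mix of jobs in service. That store has size of order $n$. Without preemption the mix can be changed only by routing arrivals, so the number of jobs is steered through two integrations instead of one. Balancing the steering $nt^2$ against the noise $\sqrt{nt}$ gives $n^{1/3}$. In a general network the stored fluctuations have their own dynamics, which can be unstable. The index $d$ records both the number of integrations and these internal dynamics.

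\subsection{Literature review}
Square-root staffing is developed in \cite{HW,GMR,BMR}. For multiclass multi-pool networks in the Halfin--Whitt regime, Atar \cite{A05} treated discounted costs on trees, and showed under conditions on the data that preemption gives no asymptotic advantage. Ergodic costs are studied in \cite{ABP,AP16,AP19}, staffing and routing in \cite{GW}, and the square-root safety staffing needed to stabilize a tree in \cite{HAP}. The recent computational work \cite{AK} also uses the diffusion scale.

The closest earlier work is on null controllability. Atar, Mandelbaum and Shaikhet \cite{AMS} discovered that moving customers around a cycle can keep all queues empty with high probability; see also \cite{AS}. The idea of using cycles to steer the number of customers is theirs. Their results concern finite time intervals, square-root staffing, and cycles that pass through a nonbasic activity. Such an activity wastes capacity, and Theorem~\ref{T1} shows that it never lowers the steady-state exponent. The cycles that matter here are basic, which makes the fluid allocation non-unique. Atar, Castiel and Reiman \cite{ACR} studied non-unique allocations and product-form rates with a fixed number of servers. There the diffusion scale persists, and the choice of allocation controls the variance.

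We borrow two further ideas. Section~\ref{S3} is a frequency-domain version of the leaf elimination of \cite{AP16}. The principle that the zeros of a linear system limit the accuracy of a regulator with cheap control is classical \cite{KS,F}. We prove the quantitative form that we need.

\subsection{Organization}
Section~\ref{S2} contains the model, the index, the main results and examples. Section~\ref{S3} develops the algebra of cycles. The policy is constructed in Section~\ref{S4}, and the lower bounds are proved in Section~\ref{S5}. Section~\ref{S6} lists what remains open.

\subsection{Notation}
We write $\abs{\cdot}$ for the Euclidean or operator norm, $\norm{x}=\sum_i\abs{x_i}$, and $x\cdot y=\sum_ix_iy_i$, also for complex vectors. The imaginary unit is $\ii$, and $\HH=\{s:\operatorname{Re}s\ge0\}\cup\{\infty\}$. The order of vanishing of a rational function $f$ at $s$ is $\ord_sf$, with $\ord_s0=\infty$. We put $1/\infty=0$ and $\min\varnothing=\infty$. Positive constants $c,C$ may change from line to line and never depend on $n$, $K$, the policy or the initial state. The relation $f\asymp g$ means $cg\le f\le Cg$. For a nonnegative process $\xi$,
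\[
\langle\xi\rangle=\limsup_{T\to\infty}\frac1T\int_0^T\Exp\,\xi(t)\,\D t .
\]

\section{Controlled Multiclass Multi-Pool Networks at Critical Load}\label{S2}

\subsection{The network model}
Let $\cI=\{1,\dotsc,I\}$ be the classes, $\cJ=\{1,\dotsc,J\}$ the pools, and $\cE\subset\cI\times\cJ$ an arbitrary set of activities. Activity $e=(i,j)$ has service rate $\mu_e=\mu_{ij}>0$. For a vector $u$ indexed by activities, put
\[
(Au)_i=\sum_ju_{ij},\qquad(Bu)_j=\sum_iu_{ij},\qquad(\mu u)_e=\mu_eu_e,\qquad Ru=A(\mu u).
\]
Class $i$ arrives as a Poisson process of rate $n\lambda_i$, with $\lambda_i>0$. Each waiting customer of class $i$ abandons at rate $\gamma_i\ge0$, and $\Gamma=\operatorname{diag}(\gamma)$. Pool $j$ has
\[
N_j=\lceil n\nu_j\rceil+K
\]
servers, where $\nu_j>0$, $n\ge2$, and the \emph{safety staffing} $K$ lies in $\{1,\dotsc,n\}$.

Let $X_i(t)$ be the number of class $i$ customers present, and $Z_e(t)$ the number in service in activity $e$. The queue lengths $Q=X-AZ$ and the numbers of idle servers $Y=N-BZ$ must be nonnegative. Services in activity $e$ end at rate $\mu_eZ_e$, and the customer then leaves. Completions and abandonments are generated by Poisson primitives independent of the arrivals.

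A \emph{policy} chooses the integer vector $Z(t)$ from the history $\cF_t$, which may include independent randomization. Idling is allowed. The policy is \emph{nonpreemptive} if each $Z_e$ decreases only through its own service completions. We treat two problems together. In the preemptive problem all policies are allowed, and we set $\iota=0$. In the nonpreemptive problem we set $\iota=1$. Under any policy,
\begin{equation}\label{dyn}
\D X=(n\lambda-RZ-\Gamma Q)\,\D t+\D M^{A}-\D M^{D},
\end{equation}
where $M^A$ and $M^D$ are the compensated arrival and departure counts. Arrivals after time $t$ are independent of $\cF_t$. Moreover, completions and abandonments keep their intensities in the larger filtration $\cG_t$ generated by $\cF_t$ and all past and future arrivals. In particular $M^D$ is a $\cG_t$-martingale.

\subsection{The ergodic staffing problem}
The following assumption says that the load is critical at every pool. It is in force throughout.

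\begin{assumption}\label{A1}
The set $\mathcal Z=\{z\ge0:Rz=\lambda,\ Bz\le\nu\}$ is nonempty, and $Bz=\nu$ for all $z\in\mathcal Z$.
\end{assumption}

An activity $e$ is \emph{basic} if $z_e>0$ for some $z\in\mathcal Z$. Let $\cB$ be the set of basic activities, and fix $z^*\in\mathcal Z$ with support $\cB$. Every class and every pool meets $\cB$. Strict complementary slackness \cite[Section~7.9]{Sch}, applied to the zero objective on $\mathcal Z$, gives positive vectors $\eta$ and $w$ with
\begin{equation}\label{price}
\eta\cdot\lambda=w\cdot\nu,\qquad\eta_i\mu_{ij}=w_j\ \text{ on }\cB,\qquad\eta_i\mu_{ij}<w_j\ \text{ on }\cE\setminus\cB .
\end{equation}
With the infimum taken over the policies allowed, define
\[
\varrho_n(K)=\inf\,\langle\norm Q\rangle,\qquad K_n^*=\min\{K:\varrho_n(K)\le1\}.
\]
The initial state is arbitrary, and all our bounds hold for each choice of it.

\subsection{The cycle index}
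For a cycle $\mathsf c=(i_1,j_1,i_2,j_2,\dotsc,i_r,j_r)$ of the graph $(\cI\cup\cJ,\cB)$, with $i_{r+1}=i_1$, let
\[
F_{\mathsf c}(s)=\prod_{l=1}^r\frac{s+\mu_{i_lj_l}}{s+\mu_{i_{l+1}j_l}} .
\]
Then $F_{\mathsf c}(\infty)=1$, and $F_{\mathsf c}(0)=1$ by \eqref{price}. For a connected component $\cC$ of this graph and $s\in\HH$, let
\[
k_\cC(s)=\min\{\ord_s(F_{\mathsf c}-1):\mathsf c\text{ is a cycle in }\cC\}.
\]

\begin{definition}\label{D1}
If $k_\cC(s)\ge1$ for some $\cC$ and some finite $s$ with $\operatorname{Re}s>0$, the \emph{index} is $d=\infty$, and any such pair $(\cC,s)$ is called \emph{critical}. Otherwise the index is the finite number
\[
d=\max_\cC\ \max\Bigl\{k_\cC(\infty)+\iota,\ \max_{\omega\in\RR}k_\cC(\ii\omega)\Bigr\},
\]
and a pair $(\cC,s)$ is \emph{critical} if it attains the maximum. We put
\[
\alpha=\frac{1-1/d}{2-1/d},\qquad\Theta=n\Bigl(\frac Kn\Bigr)^{2-1/d}=\Bigl(\frac K{n^\alpha}\Bigr)^{1/(1-\alpha)}.
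\]
\end{definition}

Note that $\Theta\le K$. By Lemma~\ref{L-poly} below, it suffices to examine the fundamental cycles of one spanning tree in each component.

\subsection{Main results}

\begin{theorem}\label{T1}
For every network, in both the preemptive and the nonpreemptive problem, the following hold for all $n\ge2$ and $1\le K\le n$.
\begin{itemize}
\item[(a)] $K+\varrho_n(K)\ge c\,n^\alpha$.
\item[(b)] If $\Theta\ge C\log n$, then $\varrho_n(K)\le\E^{-c\Theta}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
The following hold in both problems, for all $n\ge2$ and $1\le K\le n$.
\begin{itemize}
\item[(a)] If $\cB=\cE$ and some critical pair $(\cC,s)$ has $s\in[0,\infty]$, then $\varrho_n(K)\ge c\,K\E^{-C\Theta}$.
\item[(b)] If $\gamma=0$, then $\varrho_n(K)\ge c\,n\,\E^{-CK}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
For large $n$, both $K_n^*$ and the optimal total cost $\min_K\{K+\varrho_n(K)\}$ lie between $c\,n^\alpha$ and $C\,n^\alpha(\log n)^{1-\alpha}$. Suppose in addition that $d\ge2$ and the hypothesis of Theorem~\ref{T2}(a) holds, or that $d=1$ and $\gamma=0$. Then
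\[
K_n^*\asymp n^\alpha(\log n)^{1-\alpha},\qquad\text{and}\qquad-\log\varrho_n(K)\asymp\Theta\quad\text{whenever }\Theta\ge C\log n .
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{T1} and the second formula for $\Theta$. If $d\ge2$, then $K_n^*\ge c\,n^{1/3}$, so Theorem~\ref{T2}(a) forces $\Theta\ge c\log n$ at $K=K^*_n$. If $d=1$, then $\Theta=K$, and Theorem~\ref{T2}(b) gives the same conclusion. The last claim combines Theorems~\ref{T1}(b) and~\ref{T2}.
\end{proof}

\begin{remark}
Take the Halfin--Whitt staffing $K=\lceil\beta\sqrt n\rceil$. If $d<\infty$, then for every $\beta>0$ the optimal queue is at most $\exp(-c_\beta n^{1/(2d)})$ for large $n$. If $d=\infty$, it is at least $c\sqrt n$ for all small $\beta$ and large $n$. Thus the diffusion-scaled ergodic queueing cost vanishes for all $\beta>0$ if and only if $d<\infty$.
\end{remark}

\subsection{Examples}
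We use the following observation. If $\mu_{ij}=w_j/\eta_i$ on $\cE$, and $\lambda=Rz$, $\nu=Bz$ for some $z>0$, then Assumption~\ref{A1} holds with $\cB=\cE$. Indeed, $w\cdot Bz'=\eta\cdot\lambda=w\cdot\nu$ for all $z'\in\mathcal Z$.

\begin{example}[Square-root networks]
If some component has no cycle, then $k_\cC\equiv\infty$ and $d=\infty$. This covers the trees of \cite{AP16,AP19}, with any nonbasic activities added. If the rates depend only on the class or only on the pool, then $F_{\mathsf c}\equiv1$ and again $d=\infty$. In these cases $s=1$ is critical.
\end{example}

\begin{corollary}[Servers of different speeds]\label{C2}
Let $\cE=\cI\times\cJ$, $\mu_{ij}=w_j/\eta_i$, $\eta\cdot\lambda=w\cdot\nu$ and $\gamma=0$. If neither $w$ nor $\eta$ is constant, then
\[
K_n^*\asymp\log n\ \text{ with preemption},\qquad K_n^*\asymp n^{1/3}(\log n)^{2/3}\ \text{ without preemption}.
\]
If $w$ or $\eta$ is constant, then $K_n^*\asymp\sqrt{n\log n}$ in both problems.
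\end{corollary}

\begin{proof}
The observation applies with $z_{ij}=\eta_i\lambda_i\nu_j/(w\cdot\nu)$. If $w_1\ne w_2$ and $\eta_1\ne\eta_2$, the cycle through the first two classes and pools has
\[
F_{\mathsf c}(s)-1=\frac{(w_1-w_2)(\eta_1^{-1}-\eta_2^{-1})\,s}{(s+\mu_{12})(s+\mu_{21})} .
\]
Hence $k_\cC$ equals $1$ at $0$ and $\infty$, and vanishes elsewhere. So $d=1+\iota$, and $s=\infty$ is critical. If $w$ or $\eta$ is constant, then $d=\infty$ by the preceding example. Now apply Corollary~\ref{C1}.
\end{proof}

\begin{example}[A ring of three classes and three pools]
Let the rates on alternate edges of a hexagon be $x_1,x_2,x_3$ and $y_1,y_2,y_3$, with equal products. Equality of the products is exactly the condition for $\mu_{ij}=w_j/\eta_i$ on a cycle. The numerator of $F_{\mathsf c}-1$ is $s(\delta_1s+x_1x_2x_3\delta_2)$, where $\delta_1=\sum(x_l-y_l)$ and $\delta_2=\sum(x_l^{-1}-y_l^{-1})$. With preemption, $\alpha=0$ if $\delta_1\delta_2>0$, $\alpha=\frac12$ if $\delta_1\delta_2<0$, and $\alpha=\frac13$ if exactly one $\delta_l$ is zero. These three cases occur for
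\[
(x;y)=(1,1,4;\,2,2,1),\qquad(2,2,16;\,8,8,1),\qquad(1,6,6;\,2,2,9).
\]
So the exponent is not determined by the graph.
\end{example}

\begin{example}[Every exponent occurs]
Take a single cycle of length $2(k+1)$, with $k\ge1$. Put distinct rates $x_0,\dotsc,x_k$ on alternate edges, and let $p(s)=\prod_l(s+x_l)$. For small $\epsilon>0$ we can write $p(s)+\epsilon s=\prod_l(s+y_l)$ with $y_l>0$. Put the $y_l$ on the other edges. The products agree, and $F_{\mathsf c}-1=\epsilon s/p(s)$ for one orientation. Hence $d=k+\iota$.
\end{example}

\section{Leaf Elimination in the Frequency Domain}\label{S3}

In this section we fix a component $\cC$, and all indices refer to its classes, pools and basic activities.

\subsection{Node polynomials}
Choose a spanning tree $\cT$ of $\cC$, with $m+1$ edges, rooted at a pool $j_0$. Put $b_{j_0}(s)=\prod_{e\in\cT}(s+\mu_e)$. Moving away from the root, define $a_i$ for each class and $b_j$ for each pool by requiring $(s+\mu_{ij})a_i=b_j$ on $\cT$. A path from the root uses each edge at most once. So $a_i$ and $b_j$ are products of $m$ and $m+1$ factors of the form $s+\mu_e$. In particular they are monic, have positive coefficients, and have no finite zero in $\HH$. For $e=(i,j)$ let
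\[
p_e=(s+\mu_e)a_i-b_j ,
\]
which vanishes on $\cT$. For every vector $u$ we have
\begin{equation}\label{key}
a\cdot(sA+R)u=b\cdot Bu+p\cdot u .
\end{equation}

\begin{lemma}\label{L-poly}
For $s\in\HH$, $k_\cC(s)=\min_e\ord_s(p_e/b_{j_0})$.
\end{lemma}

\begin{proof}
Let $g_{ij}=(s+\mu_{ij})a_i/b_j=1+p_{ij}/b_j$. For every cycle, $F_{\mathsf c}=\prod_lg_{i_lj_l}/g_{i_{l+1}j_l}$, since the node polynomials cancel. Hence $\ord_s(F_{\mathsf c}-1)\ge\min_e\ord_s(g_e-1)$. If $\mathsf c$ is the cycle that $e\notin\cT$ closes with $\cT$, suitably oriented, then $F_{\mathsf c}=g_e$. Finally, $b_j/b_{j_0}$ has no zero or pole in $\HH$.
\end{proof}

\subsection{Absorbing a disturbance}
Let $\cS$ be the ring of real rational functions with no pole in $\HH$. It is a Euclidean domain, and $f$ divides $g$ in $\cS$ exactly when $\ord_sf\le\ord_sg$ for all $s\in\HH$ \cite[Chapter~2]{V}. A function $f\in\cS$ with $f(\infty)=0$ is called strictly proper. It is the Laplace transform of a function on $[0,\infty)$ whose squared $L^2$ norm is $\norm f_2^2=\frac1{2\pi}\int_\RR\abs{f(\ii\omega)}^2\,\D\omega$.

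\begin{lemma}\label{L-resp}
Let $d<\infty$ and $0<\tau\le1$. Let $x$ and $y$ be real vectors indexed by the classes and the pools, with $\abs x+\abs y\le1$, and with $y=0$ if $\iota=0$. There is a vector $\hat u$ of strictly proper elements of $\cS$ such that
\[
(sA+R)\hat u=x,\qquad\Bigl\lVert\frac{y+B\hat u}{(s+1)^\iota}\Bigr\rVert_2^2\le C\tau,\qquad\norm{\hat u}_2^2\le C\tau^{1-2d}.
\]
If $d=\infty$, the same holds with both bounds replaced by $C$.
\end{lemma}

\begin{proof}
Suppose that $d<\infty$. Write $k=k_\cC(\infty)$ and $k_\omega=k_\cC(\ii\omega)$. Only finitely many $k_\omega$ are nonzero, and $k_{-\omega}=k_\omega$. By Lemma~\ref{L-poly}, a greatest common divisor in $\cS$ of the functions $p_e/b_{j_0}$ is
\[
q=(s+1)^{-k}\prod_\omega\Bigl(\frac{s-\ii\omega}{s+1}\Bigr)^{k_\omega}.
\]
Hence $q=\sum_{e\notin\cT}r_ep_e/b_{j_0}$ for some fixed $r_e\in\cS$. Put
\[
\chi=\frac{a\cdot x+b\cdot y}{b_{j_0}},\qquad\Psi=(1+\tau s)^{-k-\iota}\prod_\omega\Bigl(\frac{s-\ii\omega}{s-\ii\omega+\tau}\Bigr)^{k_\omega},\qquad\hat u_e=r_e\frac{\Psi\chi}q\quad(e\notin\cT).
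\]
On the imaginary axis $\abs\chi\le C(1+\abs s)^{\iota-1}$. The $\hat u_e$ belong to $\cS$ and are strictly proper. Near $\ii\omega$ they are bounded by $C\abs{s-\ii\omega+\tau}^{-k_\omega}$. Away from the finitely many $\ii\omega$ with $k_\omega>0$, they are bounded by $C(1+\abs s)^{k+\iota-1}\abs{1+\tau s}^{-k-\iota}$. Since $k_\omega\le d$ and $k+\iota\le d$, integration gives $\norm{\hat u_e}_2^2\le C\tau^{1-2d}$.

Next we define $\hat u$ on $\cT$, working from the leaves to the root. At a class $i$ we solve $\sum_j(s+\mu_{ij})\hat u_{ij}=x_i$ for the edge to its parent. At a pool $j\ne j_0$ we solve $\sum_i\hat u_{ij}=-y_j/(1+\tau s)$ for the edge to its parent. Each step adds a term $x_i/(s+\mu_e)$ or $-y_j/(1+\tau s)$ to earlier entries multiplied by $-1$ or by $-(s+\mu_{e'})/(s+\mu_e)$. These multipliers are bounded on $\HH$, and $\norm{(1+\tau s)^{-1}}_2^2=1/(2\tau)$. So $\hat u$ is strictly proper, $(sA+R)\hat u=x$, and $\norm{\hat u}_2^2\le C\tau^{1-2d}$.

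Let $\varepsilon=y+B\hat u$. By construction, and by \eqref{key} with $p\cdot\hat u=b_{j_0}\Psi\chi$,
\[
\varepsilon_j=\frac{\tau s}{1+\tau s}\,y_j\quad(j\ne j_0),\qquad\varepsilon_{j_0}=(1-\Psi)\chi-\sum_{j\ne j_0}\frac{b_j}{b_{j_0}}\,\varepsilon_j .
\]
Every factor of $\Psi$ has modulus at most one on the imaginary axis. So $\abs{1-\Psi}$ is at most the sum of the distances of these factors from one. Therefore
\[
\frac{\abs\varepsilon}{\abs{s+1}^\iota}\le\frac C{1+\abs s}\Bigl(\frac{\tau\abs s}{\abs{1+\tau s}}+\sum_{\omega:k_\omega>0}\frac\tau{\abs{s-\ii\omega+\tau}}\Bigr),
\]
and the square of the right side has integral at most $C\tau$.

If $d=\infty$, take $\tau=1$ and $\hat u_e=0$ for $e\notin\cT$, and perform the same elimination.
\end{proof}

\section{A Policy that Attains the Exponent}\label{S4}

We prove Theorem~\ref{T1}(b). Only basic activities are used, so vectors of activities are indexed by $\cB$. Put $\tau=(K/n)^{1/d}$, so that $\Theta=K^2/(n\tau)$. The policy alternates between a regulation phase, in which nobody waits, and a recovery phase.

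\subsection{The linear regulator}
We define an action $\xi$, a state $\sigma$, and a velocity $\dot\sigma$ as follows.
\begin{itemize}
\item If $\iota=0$, then $\xi=u\in\RR^\cB$, $\sigma=Au$, and $\dot\sigma=-Ru$.
\item If $\iota=1$, then $\xi=(u,v)\in\RR^\cB\times\ker A$, $\sigma=u$, and $\dot\sigma=v-\mu u$.
\end{itemize}
Here $u$ stands for $Z-nz^*$, and $v$ for a change in the routing rates. Consider the deterministic problem of minimizing
\begin{equation}\label{LQ}
\int_0^\infty\abs{h(\xi(t))}^2\,\D t,\qquad h(\xi)=\Bigl(\frac{Bu}K,\frac\xi n\Bigr),
\end{equation}
from a given initial state $\sigma_0$.

\begin{lemma}\label{L-LQ}
There is a linear feedback $\xi=G\sigma$, consistent with the state $\sigma$, with the following property. Write $F\sigma$ for the resulting velocity and $H\sigma=h(G\sigma)$. Then
\begin{equation}\label{HF}
\int_0^\infty\abs{H\E^{Ft}\sigma_0}^2\,\D t\le\frac{C\abs{\sigma_0}^2}{n\Theta},\qquad\sup_{t\ge0}\,\abs{H\E^{Ft}\sigma_0}\le\frac{C\abs{\sigma_0}}\Theta .
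\end{equation}
\end{lemma}

\begin{proof}
We first bound the value of \eqref{LQ}, applying Lemma~\ref{L-resp} in each component and using linearity.

If $\iota=0$, take $x=\sigma_0$ and let $u$ have Laplace transform $\hat u$. The equation $(sA+R)\hat u=\sigma_0$ says that $\sigma=Au$ starts at $\sigma_0$ and has velocity $-Ru$.

If $\iota=1$, take $x=(A-R)\sigma_0$ and $y=B\sigma_0$. Let $u$ and $v$ have the transforms
\[
\frac{\sigma_0+\hat u}{s+1}\qquad\text{and}\qquad\frac{(\mu-1)\sigma_0+(s+\mu)\hat u}{s+1}.
\]
Then $u(0)=\sigma_0$, $\dot u=v-\mu u$ and $Av=0$. Also $Bu$ has transform $(y+B\hat u)/(s+1)$.

In both cases, if $d<\infty$, the cost is at most $C(\tau K^{-2}+\tau^{1-2d}n^{-2})\abs{\sigma_0}^2=2C\abs{\sigma_0}^2/(n\Theta)$. If $d=\infty$, it is at most $CK^{-2}\abs{\sigma_0}^2=C\abs{\sigma_0}^2/(n\Theta)$.

The map $\xi\mapsto\sigma$ is onto. Splitting $\xi$ into a linear function of $\sigma$ and an element of the kernel of this map turns \eqref{LQ} into a standard linear--quadratic problem, whose cost is positive definite in the state and the control. Since its value is finite, it equals $\sigma_0\transp P\sigma_0$ for a symmetric $P\ge0$, and it is attained by a linear feedback satisfying $PF+F\transp P=-H\transp H$ \cite[Chapter~3]{AM}. We have shown that $\abs P\le C/(n\Theta)$. This gives the first bound.

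For the second, note that $\abs{F\sigma}\le C\abs{G\sigma}\le Cn\abs{H\sigma}$. Thus
\[
\abs{H\sigma}^2=-2\sigma\transp PF\sigma\le Cn\abs{P\sigma}\,\abs{H\sigma}.
\]
Along $\sigma=\E^{Ft}\sigma_0$ the form $\sigma\transp P\sigma$ is nonincreasing, so $\abs{P\sigma}^2\le\abs P\,\sigma\transp P\sigma\le\abs P^2\abs{\sigma_0}^2$. Hence $\abs{H\sigma}\le Cn\abs P\abs{\sigma_0}$.
\end{proof}

\subsection{The regulation phase}
Fix $0<c_0<\min\{\frac12,\,z_e^*,\,\mu_ez_e^*:e\in\cB\}$, and assume that $K\ge2I$. The phase starts with $Q=0$ and $Z=z^\circ$, where $z^\circ_e=\lfloor nz^*_e\rfloor$. It ends at the first time $T_1$ at which $\abs{H\sigma}>c_0$. The state $\sigma$ and the actions are as follows.

\emph{Nonpreemptive case.} Let $\sigma=Z-nz^*$ and $(u,v)=G\sigma$. An arriving class $i$ customer starts service at once, in pool $j$ with probability $(n\mu_{ij}z^*_{ij}+v_{ij})/(n\lambda_i)$. These are probabilities because $\abs v\le c_0n$ and $Av=0$. Every pool has an idle server, because $\abs{Bu}\le c_0K\le K-1$.

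\emph{Preemptive case.} Let $\sigma=X-nAz^*$ and $u=G\sigma$. The vector $nz^*+u$ lies in the polytope $\{z\ge0:Az=X,\ Bz\le N\}$. The incidence matrix of a bipartite graph is totally unimodular, so $nz^*+u=\sum_l\kappa_lz^l$ is a convex combination of integer points of this polytope. Let $\Lambda_l$ be the total transition rate under $z^l$. After each transition we use $z^l$ with probability $\kappa_l\Lambda_l/\sum_{l'}\kappa_{l'}\Lambda_{l'}$. The jump probabilities and mean holding times of $X$ are then those of the Markov chain with service rates $\mu(nz^*+u)$. So we may compute $\Exp T_1$ for that chain.

In both cases $Q=0$ before $T_1$. Up to $T_1$, the state $\sigma$ is a Markov chain with unit jumps, total jump rate at most $Cn$, and
\[
\D\sigma=F\sigma\,\D t+\D\mathcal M
\]
for a martingale $\mathcal M$, which we stop at $T_1$. The chain visits finitely many states, and a long enough run of arrivals ends the phase. So $\Exp T_1<\infty$.

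\begin{lemma}\label{L-exit}
If $\Theta$ exceeds a large constant, then $\Exp T_1\ge c\,\E^{c\Theta}/n$.
\end{lemma}

\begin{proof}
For $t<T_1$,
\[
H\sigma(t)=H\E^{Ft}\sigma(0)+J_t,\qquad J_t=\int_0^tH\E^{F(t-r)}\,\D\mathcal M(r).
\]
We have $\abs{\sigma(0)}\le C$. By \eqref{HF}, for large $\Theta$ the first term is at most $c_0/4$, and a jump of $\sigma$ changes $H\sigma$ by at most $c_0/4$.

Fix $t$. Each coordinate of $J_t$ is the terminal value of a martingale in the upper limit of integration. By \eqref{HF}, its jumps and its predictable quadratic variation are both at most $C/\Theta$. Bernstein's inequality \cite[Lemma~2.1]{vdG} states that a martingale started at zero, with jumps at most $\beta$ and predictable quadratic variation at most $\upsilon$, exceeds $x$ at a given time with probability at most $\exp(-x^2/(2\upsilon+2\beta x))$. Hence $\Prob(\abs{J_t}\ge c_0/2)\le C\E^{-c\Theta}$.

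The phase can end only by a jump from a state with $\abs{H\sigma}\ge3c_0/4$. Therefore
\[
\Prob(T_1\le t)\le Cn\int_0^t\Prob\bigl(r<T_1,\ \abs{H\sigma(r)}\ge\tfrac34c_0\bigr)\,\D r\le Cnt\,\E^{-c\Theta}.
\]
Choose $t$ so that the right side equals $\frac12$.
\end{proof}

\subsection{The recovery phase}
This phase is nonpreemptive and has two steps. In the first, no service is started until all services in progress have ended. In the second, activity $e$ receives $N_e=\lceil nz_e^*\rceil+1$ dedicated servers and a queue of its own. This is possible since $K\ge2I$. Each waiting customer is assigned to some basic activity of its class. A new class $i$ customer joins activity $(i,j)$ with probability $\mu_{ij}z^*_{ij}/\lambda_i$. The phase ends when every activity $e$ holds exactly $z_e^\circ$ customers. At that time $Q=0$ and $Z=z^\circ$.

\begin{lemma}\label{L-rec}
From every state, the recovery phase has finite mean duration and finite mean cost $\Exp\int\norm Q\,\D t$. If it starts with at most $Cn$ customers, the mean cost is at most $n^{C}$.
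\end{lemma}

\begin{proof}
The duration of the first step is bounded by a sum of at most $Cn$ exponential variables independent of the arrivals. So its mean cost, and the second moment of the population at its end, are bounded by polynomials in $n$ and the initial population.

In the second step the populations $V_e$ of the activities are independent birth and death chains. The birth rate is $n\mu_ez_e^*$, and the death rate at $x$ is $\mu_e(x\wedge N_e)+\gamma_i(x-N_e)^+$. The stationary law of $V_e$ has its mode at $z_e^\circ$. Above $N_e$ it decays at least geometrically with ratio $1-1/N_e$, so its mean is at most $2N_e$. By Markov's inequality its mode has mass at least $c/n$. The joint stationary law therefore satisfies $\pi(z^\circ)\ge c\,n^{-\abs\cB}$.

Let $T_2$ be the hitting time of $z^\circ$. Couple copies of $V$ started at $x$ and at $z^\circ$, using the same births and as many common deaths as possible. The gap in coordinate $e$ never grows. It shrinks at rate at least $\mu_e$ when exactly one copy is at $z_e^\circ$, because $z_e^\circ<N_e$. Put $\phi(t)=\int_0^t\Prob_{z^\circ}(V(r)=z^\circ)\,\D r$. The strong Markov property and the coupling give
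\[
\Exp_x\bigl[\phi(t)-\phi((t-T_2)^+)\bigr]=\int_0^t\bigl[\Prob_{z^\circ}(V(r)=z^\circ)-\Prob_x(V(r)=z^\circ)\bigr]\,\D r\le C\abs{x-z^\circ}.
\]
Since $\phi'(t)\to\pi(z^\circ)$, Fatou's lemma yields $\pi(z^\circ)\,\Exp_xT_2\le C\abs{x-z^\circ}$.

Finally, each $V_e$ has drift at most $-\mu_e$ above $N_e$. So the generator of $V$ applied to $\abs x^2$ is at most $Cn^2-c\norm x$. By Dynkin's formula, $c\,\Exp_x\int_0^{T_2}\norm V\,\D t\le\abs x^2+Cn^2\,\Exp_xT_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
If $\Theta\ge C\log n$ with $C$ large, then $K\ge\Theta\ge2I$ and Lemma~\ref{L-exit} applies. Start with a recovery phase, and then alternate the two phases. The starts of the regulation phases are regeneration times, and each regulation phase ends with at most $Cn$ customers. By the renewal reward theorem and Lemmas~\ref{L-exit} and~\ref{L-rec},
\[
\langle\norm Q\rangle\le n^{C}/\,\Exp T_1\le n^{C'}\E^{-c\Theta}.
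\]
This is at most $\E^{-c\Theta/2}$ once $\Theta\ge(2C'/c)\log n$.
\end{proof}

\section{Lower Bounds for All Policies}\label{S5}

Fix a policy with $\bar q=\langle\norm Q\rangle<\infty$. We use the following consequence of Stirling's formula. If $\Pi$ is Poisson with mean $\bar m\ge c_1$, and $0\le x\le C_1\bar m$, then
\begin{equation}\label{Pois}
\Prob(\Pi\ge\bar m+x)\ge c\,\E^{-Cx^2/\bar m},
\end{equation}
where $c$ and $C$ depend only on $c_1$ and $C_1$.

\subsection{The workload}
By \eqref{dyn} and \eqref{price}, the workload $\eta\cdot X$ has drift
\begin{equation}\label{work}
w\cdot Y+\sum_{(i,j)\notin\cB}(w_j-\eta_i\mu_{ij})Z_{ij}-w\cdot(N-n\nu)-\eta\cdot\Gamma Q .
\end{equation}
Also $0\le\eta\cdot X\le C(n+\norm Q)$.

\begin{lemma}\label{L-waste}
We have $\bigl\langle\norm Y+\sum_{e\notin\cB}Z_e\bigr\rangle\le C(K+\bar q)$.
\end{lemma}

\begin{proof}
Let $\psi(T)=\Exp\int_0^T(\norm Y+\sum_{e\notin\cB}Z_e)\,\D t$. By \eqref{work},
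\[
\psi(T)\le C\Bigl(KT+n+\Exp\norm{Q(T)}+\int_0^T\Exp\norm{Q(t)}\,\D t\Bigr).
\]
Average this over $[T,2T]$, use that $\psi$ is nondecreasing, divide by $T$, and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Let $\theta=n/K$. Let $\cA$ be the event that the number of class $1$ arrivals in $(t,t+\theta]$ exceeds its mean by at least $C_1n$. Since $\gamma=0$, the drift \eqref{work} is at least $-CK$. The increment of $M^D$ has mean zero given $\cA$, because $\cA\in\cG_t$. Hence
\[
\Exp[\eta\cdot X(t+\theta)\mid\cA]\ge\eta_1C_1n-Cn .
\]
For a large constant $C_1$ this gives $\Exp[\norm{Q(t+\theta)}\mid\cA]\ge n$. By \eqref{Pois}, $\Prob(\cA)\ge c\,\E^{-CK}$. So $\Exp\norm{Q(t+\theta)}\ge c\,n\,\E^{-CK}$ for every $t$.
\end{proof}

\subsection{Test functions}
Let $\Phi=K\vee\bar q$. If $\Phi>n$, then $\bar q>n$ and the remaining lower bounds are trivial. So assume $\Phi\le n$, and put $\tau=(\Phi/n)^{1/d}$. Fix a critical pair $(\cC,s_0)$, and let $a_i,b_j,p_e$ and $m$ be as in Section~\ref{S3} for $\cC$. With $\theta_1\ge1$ a large constant, we define a window length $\theta$, a time scale $\ell$, and a function $\varphi$ on $[0,\theta]$:
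\[
\begin{array}{llll}
\text{(I)}&s_0=\infty:&\theta=\ell=\tau,&\varphi(r)=\theta^m(1-r/\theta)^{m+1};\\[3pt]
\text{(II)}&s_0\in\ii\RR:&\theta=\ell=\theta_1/\tau,&\varphi(r)=\E^{-s_0r}(1-r/\theta)^{m+1};\\[3pt]
\text{(III)}&\operatorname{Re}s_0>0:&\theta=\theta_1n,\ \ \ell=1,&\varphi(r)=\E^{-s_0r}(1-r/\theta)^{m+1}.
\end{array}
\]
Let $L=1\vee\ell$. In case (III) we have $d=\infty$ and $\tau=1$. In all three cases,
\begin{equation}\label{scales}
1\le\Phi L\le n\ell,\qquad L^2/\ell\asymp1/\tau .
\end{equation}
Let $D=-\D/\D r$. Put $f_i=a_i(D)\varphi$ and $g_j=b_j(D)\varphi$ at the nodes of $\cC$, and $f_i=g_j=0$ at all other nodes. For $(i,j)\in\cE$ put
\[
\rho_{ij}=\mu_{ij}f_i-f_i'-g_j .
\]
Then $\rho_e=p_e(D)\varphi$ on the basic activities of $\cC$, and $\rho_e=0$ on the other basic activities. We call case (I) with $\iota=1$ the \emph{exceptional case}.

\begin{lemma}\label{L-test}
The following hold.
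\begin{itemize}
\item[(a)] $f(\theta)=0$, $\abs f\le C$, and $\abs{f_i}\ge c$ on $[0,\ell/2]$ for each class $i$ of $\cC$. Moreover, $\int_0^\theta(\abs f+\abs{f'}+\abs g)\,\D r\le CL$.
\item[(b)] For $e\in\cB$, $\int_0^\theta\abs{\rho_e}\,\D r\le CL\Phi/n$. In the exceptional case the bound is instead $C\Phi/(n\theta)$.
\item[(c)] If $s_0\in[0,\infty]$, then $f\ge0$ and $g\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\varphi$ vanishes to order $m+1$ at $\theta$, and $\deg a_i=m$. So $f(\theta)=0$. If $s_0\in[0,\infty]$, then $D^l\varphi\ge0$ for all $l$. Since $a_i$ and $b_j$ have positive coefficients, (c) follows.

In case (I), $\theta\le1$ and $0\le D^l\varphi\le C\theta^{m-l}$. Also $f_i\ge D^m\varphi\ge c$ on $[0,\theta/2]$. This gives (a). By Lemma~\ref{L-poly}, $\deg p_e\le m+1-k$, where $k=k_\cC(\infty)=d-\iota$. Hence $\int\abs{\rho_e}\le C\theta^{d-\iota}$, and $\theta^d=\Phi/n$. This gives (b).

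In the other cases, for any polynomial $\mathsf p$,
\[
\mathsf p(D)\varphi=\E^{-s_0r}\,\mathsf p(s_0+D)(1-r/\theta)^{m+1},
\]
and each derivative of $(1-r/\theta)^{m+1}$ contributes a factor $1/\theta$. Since $a_i(s_0)\ne0$, part (a) follows for large $\theta_1$. In case (II), $p_e$ vanishes to order at least $d$ at $s_0$, so $\int\abs{\rho_e}\le C\theta^{1-d}\le CL\Phi/n$. In case (III), $p_e(s_0)=0$ and $\abs{\E^{-s_0r}}$ is integrable, so $\int\abs{\rho_e}\le C/\theta\le C/n$.
\end{proof}

We now test the dynamics against $f$ on the window $[t,t+\theta]$. Let $u=Z-nz^*$, so that $X-nAz^*=Q+Au$ and $Bu=N-n\nu-Y$. Integrating \eqref{dyn} by parts gives
\begin{multline}\label{parts}
f(0)\cdot(X(t)-nAz^*)+\int_0^\theta f\cdot\D(M^A-M^D)\\
=\int_0^\theta\bigl[(\Gamma f-f')\cdot Q+g\cdot(N-n\nu-Y)+\rho\cdot u\bigr]\,\D r ,
\end{multline}
where the test functions are evaluated at $r$ and the processes at $t+r$. Define
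\[
\Delta_t=\sum_{e\in\cB}\int_0^\theta\rho_e(r)\,\tilde u_e(r)\,\D r ,
\]
with $\tilde u(r)=u(t+r)-u(t)$ in the exceptional case, and $\tilde u(r)=u(t+r)$ otherwise. We claim that
\begin{equation}\label{Delta}
\Exp[\abs{\Delta_t}\mid\cG_t]\le C\bigl(L\Phi+\norm{Y(t)}\bigr).
\end{equation}
Outside the exceptional case this follows from $\abs u\le Cn$ and Lemma~\ref{L-test}(b). In the exceptional case the policy is nonpreemptive. So the number of services started in the window is at most $\norm{Y(t)}$ plus the number completed, and completions occur at rate at most $Cn$. Thus $\Exp[\abs{\tilde u(r)}\mid\cG_t]\le C(\norm{Y(t)}+n\theta)$. Since $\Phi\le n\theta$ by \eqref{scales}, Lemma~\ref{L-test}(b) gives \eqref{Delta}.

Conditioning \eqref{parts} on $\cG_t$ removes $M^D$. We obtain
\begin{equation}\label{master}
U_t+S_t=\Exp[W_t\mid\cG_t],
\end{equation}
where $U_t$ is integrable and $\cF_t$-measurable, and
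\[
S_t=\int_0^\theta f\cdot\D M^A,\qquad
W_t=\int_0^\theta\Bigl[(\Gamma f-f')\cdot Q+g\cdot(N-n\nu-Y)+\sum_{e\notin\cB}\rho_eZ_e\Bigr]\D r+\Delta_t .
\]
The variable $S_t$ is centered and independent of $\cF_t$, and its law does not depend on $t$.

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Since $\abs{\rho_e}\le C(\abs f+\abs{f'}+\abs g)$, Lemmas~\ref{L-waste} and~\ref{L-test}(a) and \eqref{Delta} give $\langle\abs W\rangle\le CL\Phi$. By Jensen's inequality $\Exp\abs{U_t}\le\Exp\abs{U_t+S_t}$. So \eqref{master} yields $\Exp\abs{S_t}\le2\,\Exp\abs{W_t}$. Averaging over $t$, we get
\[
\Exp\abs{S_0}\le CL\Phi .
\]
On the other hand, $\upsilon=\Exp\abs{S_0}^2=n\sum_i\lambda_i\int\abs{f_i}^2\ge c\,n\ell\ge c$. The fourth moment formula for Poisson integrals and $\abs f\le C$ give $\Exp\abs{S_0}^4\le3\upsilon^2+C\upsilon\le C\upsilon^2$. By H\"older's inequality,
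\[
\Exp\abs{S_0}\ge\upsilon^{3/2}(\Exp\abs{S_0}^4)^{-1/2}\ge c\sqrt{n\ell}.
\]
Together with \eqref{scales}, the two bounds give $\Phi^2\ge c\,n\tau=c\,n(\Phi/n)^{1/d}$. That is, $\Phi\ge c\,n^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
We may assume that $\bar q\le K$, so that $\Phi=K$. Choose the critical pair with $s_0\in[0,\infty]$, and fix a class $i$ of $\cC$. Let $\cA_t$ be the event that the number of class $i$ arrivals in $(t,t+\ell/2]$ exceeds its mean by at least $C_1KL$. By \eqref{Pois} and \eqref{scales}, its probability $\mathsf P$, which does not depend on $t$, satisfies
\[
\mathsf P\ge c\exp\bigl(-CK^2L^2/(n\ell)\bigr)\ge c\,\E^{-C\Theta},
\]
with constants depending on $C_1$. Given their number, these arrivals are uniformly distributed on the interval, and $f_i\ge c$ there. All other arrivals are independent of $\cA_t$. Hence $\Exp[S_t\mid\cA_t]\ge c\,C_1KL$.

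The event $\cA_t$ belongs to $\cG_t$ and is independent of $\cF_t$. So by \eqref{master},
\[
\Exp[S_t\mid\cA_t]=\Exp[W_t\mid\cA_t]-\Exp W_t .
\]
In $W_t$ there is no sum over nonbasic activities, since $\cB=\cE$. The term $-g\cdot Y$ is nonpositive by Lemma~\ref{L-test}(c), so it can be dropped from the conditional expectation. Also $\Exp[\norm Q\mid\cA_t]\le\Exp\norm Q/\mathsf P$, and $\Exp[\norm{Y(t)}\mid\cA_t]=\Exp\norm{Y(t)}$. Averaging over $t$, and using Lemmas~\ref{L-waste} and~\ref{L-test}(a) and \eqref{Delta}, we obtain
\[
c\,C_1KL\le CL\,(K+\bar q/\mathsf P),
\]
where now $c$ and $C$ do not depend on $C_1$. Taking $C_1=2C/c$ gives $\bar q\ge K\mathsf P$.
\end{proof}

\section{Conclusion}\label{S6}

We have determined the steady-state staffing exponent of every critically loaded Markovian multiclass multi-pool network, with and without preemption. The exponent $\frac12$ arises exactly when the cycle functions of some component have a common zero in the open right half-plane, as they do vacuously on a tree. Otherwise fewer servers suffice by a power of $n$, and preemption can change that power. A finite index requires the relation $F_{\mathsf c}(0)=1$ on a cycle. This relation fails for generic rates, but it holds identically when service rates are ratios of speeds to sizes.

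Several questions remain. Outside the cases covered by the second part of Corollary~\ref{C1}, our bounds on $K_n^*$ differ by a factor $(\log n)^{1-\alpha}$. We have not identified the limiting control problems on the scales $n^\alpha$, which would give sharp constants. We have also not treated feedback or non-exponential service times.

\begin{thebibliography}{99}
\bibitem{AM} B.~D.~O. Anderson and J.~B. Moore, \emph{Optimal Control: Linear Quadratic Methods}, Prentice-Hall, 1990.
\bibitem{ABP} A.~Arapostathis, A.~Biswas and G.~Pang, Ergodic control of multi-class $M/M/N+M$ queues in the Halfin--Whitt regime, \emph{Ann. Appl. Probab.} 25 (2015).
\bibitem{AP16} A.~Arapostathis and G.~Pang, Ergodic diffusion control of multiclass multi-pool networks in the Halfin--Whitt regime, \emph{Ann. Appl. Probab.} 26 (2016); arXiv:1505.04307.
\bibitem{AP19} A.~Arapostathis and G.~Pang, Infinite horizon asymptotic average optimality for large-scale parallel server networks, \emph{Stochastic Process. Appl.} 129 (2019); arXiv:1706.03931.
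\bibitem{AK} B.~Ata and E.~Kasikaralar, Dynamic scheduling of a parallel-server queueing system: a computational method for high-dimensional problems, arXiv:2605.09799 (2026).
\bibitem{A05} R.~Atar, Scheduling control for queueing systems with many servers: asymptotic optimality in heavy traffic, \emph{Ann. Appl. Probab.} 15 (2005), 2606--2650.
\bibitem{ACR} R.~Atar, E.~Castiel and M.~I. Reiman, Parallel server systems under an extended heavy traffic condition: a lower bound, \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{AMS} R.~Atar, A.~Mandelbaum and G.~Shaikhet, Queueing systems with many servers: null controllability in heavy traffic, \emph{Ann. Appl. Probab.} 16 (2006); arXiv:math/0507342.
\bibitem{AS} R.~Atar and G.~Shaikhet, Critically loaded queueing models that are throughput suboptimal, \emph{Ann. Appl. Probab.} 19 (2009).
\bibitem{BMR} S.~Borst, A.~Mandelbaum and M.~I. Reiman, Dimensioning large call centers, \emph{Oper. Res.} 52 (2004), 17--34.
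\bibitem{F} B.~A. Francis, The optimal linear-quadratic time-invariant regulator with cheap control, \emph{IEEE Trans. Automat. Control} 24 (1979).
\bibitem{GMR} O.~Garnett, A.~Mandelbaum and M.~I. Reiman, Designing a call center with impatient customers, \emph{Manuf. Serv. Oper. Manag.} 4 (2002), 208--227.
\bibitem{GW} I.~Gurvich and W.~Whitt, Service-level differentiation in many-server service systems via queue-ratio routing, \emph{Oper. Res.} 58 (2010).
\bibitem{HW} S.~Halfin and W.~Whitt, Heavy-traffic limits for queues with many exponential servers, \emph{Oper. Res.} 29 (1981), 567--588.
\bibitem{HAP} H.~Hmedi, A.~Arapostathis and G.~Pang, On system-wide safety staffing of large-scale parallel server networks, \emph{Oper. Res.} 71 (2023).
\bibitem{KS} H.~Kwakernaak and R.~Sivan, The maximally achievable accuracy of linear optimal regulators and linear optimal filters, \emph{IEEE Trans. Automat. Control} 17 (1972).
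\bibitem{Sch} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem{vdG} S.~van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, \emph{Ann. Statist.} 23 (1995).
\bibitem{V} M.~Vidyasagar, \emph{Control System Synthesis: A Factorization Approach}, MIT Press, 1985.
\end{thebibliography}

\end{document}
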